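\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Bin}{\mathrm{Bin}}

\title{Polylogarithmic bounds for testing regular Boolean functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A function on $\{0,1\}^n$ is \emph{regular} if its value never drops when a $0$ is turned into a $1$, or when a $1$ is moved to the left. Regular Boolean functions are the upward-closed shifted families of extremal set theory, and the complete simple games of voting theory with the players listed by strength. The general-purpose testers that apply to this property make $2^{\widetilde O(\sqrt n)}$ queries or more.

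We prove that the query complexity of testing regularity is $(\log n)^{\Theta(1)}$. We give a non-adaptive, one-sided tester with $\mathrm{poly}(\eps^{-1}\log n)$ queries, and show that every tester needs $(\log n)^{1/2-c}$ queries for any constant $c>0$. Regularity is therefore exponentially easier to test than monotonicity. The gain disappears for real-valued functions, where we show that $O(\eps^{-1}n\log n)$ queries suffice and $\Omega(n)$ are necessary. Both testers come from an encoding of words by points of a hypergrid, under which every comparable pair of words lifts to a perfect matching of comparable pairs of codes.
\end{abstract}

\section{Introduction}\label{sec:intro}

Testing whether a function respects a partial order is one of the basic problems of property testing~\cite{GGLRS00,FLNRRS02}. We study it for the \emph{shift order} on $\{0,1\}^n$. For a word $x$, let $S_t(x)=x_1+\dots+x_t$. We write
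\[
x\preceq y \quad\text{iff}\quad S_t(x)\le S_t(y)\ \text{ for all } t .
\]
Equivalently, $y$ can be reached from $x$ by turning $0$s into $1$s and moving $1$s to the left. A function $f:\{0,1\}^n\to\R$ is \emph{regular} if $f(x)\le f(y)$ whenever $x\preceq y$.

The \emph{distance to regularity}, $\eps_f$, is the smallest fraction of values of $f$ that one has to alter to get a regular function. We call $f$ \emph{$\eps$-far} if $\eps_f\ge\eps$. A \emph{tester} queries $f$, and with probability at least $2/3$ it accepts regular functions and rejects $\eps$-far ones. It is \emph{one-sided} if it never rejects a regular function, and \emph{non-adaptive} if no query depends on an earlier answer.

Regular Boolean functions are a classical object. In threshold logic they are the standard generalization of halfspaces with sorted nonnegative weights~\cite{CH11}. In voting theory they are the rules under which each voter is at least as powerful as the next~\cite{TZ99}. In extremal set theory they are the upward-closed families fixed by all shifts~\cite{Fra87}. As far as we know, no tester for this class has been published, and the generic methods of \S\ref{sec:prev} give only exponential bounds.

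Regularity consists of monotonicity together with further constraints, and testing monotonicity of Boolean functions takes about $\sqrt n$ queries~\cite{KMS18,CCCPS25}. One might expect regularity to be at least as hard. We show that it is exponentially easier.

\begin{theorem}\label{thm:bool}
There is a non-adaptive, one-sided regularity tester for functions $f:\{0,1\}^n\to\{0,1\}$ that makes $O\big(\eps^{-10}\log^5 n\cdot\log^8(\eps^{-1}\log 2n)\big)$ queries.
\end{theorem}

Halfspaces can be tested with a number of queries independent of $n$~\cite{MORS10}. For regular functions, a power of $\log n$ cannot be avoided.

\begin{theorem}\label{thm:bool-lb}
For every $c>0$ there is an $\eps>0$ such that every regularity tester for Boolean functions, even an adaptive and two-sided one, makes $\Omega((\log n)^{1/2-c})$ queries.
\end{theorem}

The picture changes completely when the range is unrestricted.

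\begin{theorem}\label{thm:real}
There is a non-adaptive, one-sided regularity tester for functions $f:\{0,1\}^n\to\R$ that makes $O(\eps^{-1}n\log n)$ queries. For some constant $\eps>0$, every tester for such functions makes $\Omega(n)$ queries.
\end{theorem}

\begin{remark}
These bounds do not match exactly. We determine the Boolean complexity only up to its exponent, which lies between $1/2$ and $5$, and the real-valued complexity only up to a factor of $\log n$. We count queries, and make no claim about the time needed to sample them in Theorem~\ref{thm:bool}.
\end{remark}

\subsection{Previous work}\label{sec:prev}

Monotonicity testing on the hypercube was introduced in~\cite{GGLRS00}. For Boolean functions, Khot, Minzer and Safra~\cite{KMS18} give a $\widetilde O(\sqrt n/\eps^2)$-query tester, and Chen, Chen, Cui, Pires and Stockwell~\cite{CCCPS25} prove a nearly matching adaptive lower bound. For arbitrary ranges, Chakrabarty and Seshadhri~\cite{CS13} give an $O(\eps^{-1}n\log k)$-query tester on the hypergrid $[k]^n$, and Blais, Brody and Matulef~\cite{BBM12} prove an $\Omega(n)$ lower bound on the hypercube. Our real-valued tester is a reduction to~\cite{CS13}, and our lower bounds are reductions from~\cite{CCCPS25,BBM12}.

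Fischer et al.~\cite{FLNRRS02} began the study of general posets; see~\cite{BGJRW09,Yos26} for later work. Their tester makes $O(\sqrt{|P|/\eps})$ queries on a poset $P$, which is about $2^{n/2}$ for the shift order. Since regular functions are monotone, one can also test by learning~\cite{GGR98,BT96}, at a cost of $2^{\widetilde O(\sqrt n/\eps)}$ queries.

Several of our ingredients are known. The shift order is the poset $M(n)$ studied by Stanley~\cite{Sta80}, a quotient of the Bruhat order on signed permutations. Our encoding is essentially the inversion table of a signed permutation. What we need is its lifting property (Lemma~\ref{lem:lift}), for which we know no reference. Lemma~\ref{lem:tensor} is a hypergrid form of the directed Poincar\'e inequalities of Ferreira Pinto Jr.~\cite{Fer24} and of Fei and Ferreira Pinto Jr.~\cite{FF25}, and its proof follows their energy method. The passage between $L_1$ distance and Hamming distance by a random threshold is from~\cite{BRY14}.

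\section{The Proof Roadmap}\label{sec:roadmap}

A tester has to turn distance into violations that it can find. On product orders this is done one coordinate at a time. The shift order is not a product, so our first task is to replace it by one.

As usual, the \emph{violation graph} of a function $f$ on a finite poset joins $x\prec y$ whenever $f(x)>f(y)$.

\begin{theorem}[\cite{FLNRRS02}]\label{thm:vc}
The least number of values of $f$ that must be changed to make it monotone equals the size of a minimum vertex cover of the violation graph. Hence this number lies between $\nu$ and $2\nu$, where $\nu$ is the size of a maximum matching of that graph.
\end{theorem}

\subsection{Building words by insertion}

Build a word by inserting its letters one at a time, in a random order. The $m$th insertion has $2m$ options, and they form a chain. The lowest is a $0$ at the front, and the highest is a $1$ at the front. This gives an order-preserving map $\Phi$ from the grid $[2]\times[4]\times\dots\times[2n]$ onto the words.

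Many order-preserving maps exist, and most are useless, because they forget some comparisons and with them some violations. The map $\Phi$ forgets nothing. If $x\preceq y$, the $n!$ codes of $x$ can be perfectly matched to larger codes of $y$. So a matching of violations of $f$ lifts to an equally dense matching of violations of $f\circ\Phi$. This already handles real-valued functions.

\subsection{Why there are only $\log n$ variables}

The grid still has $n$ dimensions, so Theorem~\ref{thm:bool} needs more. Think of $S_t(x)$ as a random walk, which fluctuates by about $\sqrt t$ at time $t$. Raise it by $\delta\sqrt t$, by setting bit $i$ to $1$ with probability $\delta/\sqrt i$. This moves the uniform distribution by only $O(\delta\sqrt{\log n})$ in total variation. It therefore rarely changes the value of a regular \emph{Boolean} function.

The raised walk lies above every small perturbation of the original walk, such as one that shuffles short blocks and adds a little noise. Hence a regular Boolean function is almost unaffected by such perturbations. In effect, it sees the walk at polylogarithmically many times and to polylogarithmic precision. Our first two tests check this stability. A function that passes them is close to its smoothed version $g$.

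\subsection{Seeing a small drop}

It remains to detect that $g$ is far from regular. An $L_2$ inequality on the grid shows that $g$ must then drop along many grid edges. These drops are tiny, around $1/\sqrt n$, so estimating them is far too expensive.

But they are tiny for a reason. The perturbations of the two ends of an edge have almost the same distribution. We cancel the common part of these distributions and sample from what is left. The two remainders are still stochastically ordered, so they give a comparable pair on which we can query $f$. Cancellation magnifies the drop by the inverse of the total variation distance, and this removes the powers of $n$.

\section{The Insertion Framework}\label{sec:insert}

Let $\G=[2]\times[4]\times\dots\times[2n]$, with the coordinate-wise order. A \emph{code} $c\in\G$ defines a word $\Phi(c)$ as follows. Start from the empty word, and for $m=1,\dots,n$:
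\begin{itemize}
\item if $c_m\le m$, insert a $0$ so that it becomes letter number $c_m$;
\item if $c_m>m$, insert a $1$ so that it becomes letter number $2m+1-c_m$.
\end{itemize}
A word of length $m$ arises from exactly $m$ pairs (shorter word, value of $c_m$), one for each letter that can be deleted. So every word has $n!$ codes, and $\Phi$ maps the uniform distribution to the uniform distribution.

\subsection{Walking along a grid line}

A \emph{promotion} turns a $0$ into a $1$, and possibly also turns a $1$ at a later position into a $0$. Promotions go up in the shift order.

Fix $m$, and fix all coordinates of $c$ other than $c_m$. Let $q_1<\dots<q_m$ be the positions that the first $m$ inserted letters occupy in the final word. These positions, and the letters at all other positions, depend only on $c_{m+1},\dots,c_n$.

\begin{proposition}\label{prop:step}
Increase $c_m$ by one.
\begin{itemize}
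\item For $p<m$, the step from $p$ to $p+1$ and the step from $2m-p$ to $2m-p+1$ each exchange the letters at $q_p$ and $q_{p+1}$.
\item The step from $m$ to $m+1$ turns the letter at $q_m$ from $0$ into $1$.
\end{itemize}
Each step is a promotion or leaves the word unchanged. In particular, $\Phi$ is order-preserving.
\end{proposition}

\begin{proof}
Look at the word after $m$ insertions. A step with $c_m<m$ moves the inserted $0$ one place to the right. A step with $c_m>m$ moves the inserted $1$ one place to the left. In either case, two adjacent letters are exchanged, and if they differ then $01$ becomes $10$. The middle step changes an inserted last letter from $0$ to $1$. The later insertions carry positions $1,\dots,m$ to $q_1,\dots,q_m$.
\end{proof}

\subsection{The lifting lemma}

\begin{lemma}\label{lem:lift}
If $x\preceq y$, there is a bijection from $\Phi^{-1}(x)$ to $\Phi^{-1}(y)$ that sends every code to a code at least as large in each coordinate.
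\end{lemma}

\begin{proof}
We use induction on the length $m$ of the words. The case $m=0$ is trivial. Write $Z_t=t-S_t$ for the number of $0$s among the first $t$ letters.

List the letters of a word in increasing order of the value of $c_m$ that would insert them last. The list has the $0$s from left to right, followed by the $1$s from right to left. So its $r$th entry is either the $r$th $0$ or the $(m+1-r)$th $1$, both counted from the left.

Fix $r$. Let the $r$th entries for $x$ and $y$ be at positions $p$ and $q$. Delete them to get $x'$ and $y'$. It suffices to show that the value of $c_m$ for $x$ is at most that for $y$, and that $x'\preceq y'$. The induction hypothesis for $x',y'$, applied for each $r$, then gives the bijection.

Deleting a letter $b$ at position $p$ gives $S_t(x')=S_t(x)$ for $t<p$, and $S_t(x')=S_{t+1}(x)-b$ for $t\ge p$. Since $y$ has no more $0$s than $x$, there are three cases.

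\emph{Both letters are $0$.} Then $p\le q$, so the values of $c_m$ are in order. For $t<p$ and for $t\ge q$, the inequality $S_t(x')\le S_t(y')$ is inherited from $x\preceq y$. For $p\le t<q$, we have $Z_t(x')\ge r-1\ge Z_t(y')$.

\emph{Both letters are $1$.} Then $q\le p$, so $2m+1-p\le 2m+1-q$. Again only $q\le t<p$ needs checking, and there $S_t(y')\ge m-r\ge S_t(x')$.

\emph{The letter of $x$ is $0$ and the letter of $y$ is $1$.} The values of $c_m$ are clearly in order. Here $x$ has at least $r$ zeros and $y$ has at most $r-1$. For $t\ge q$, we get $S_t(y')\ge m-r\ge S_t(x')$. For $t<\min(p,q)$ the inequality is inherited. For $p\le t<q$, we get $Z_t(x')\ge r-1\ge Z_t(y')$.
\end{proof}

\section{Regularity for Arbitrary Ranges}\label{sec:real}

We prove the upper bound of Theorem~\ref{thm:real}, using the following result.

\begin{theorem}[\cite{CS13}]\label{thm:cs}
Monotonicity of functions $[k]^n\to\R$ has a non-adaptive, one-sided tester that makes $O(\eps^{-1}n\log k)$ queries.
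\end{theorem}

The sides of $\G$ have different lengths, so we first stretch them. Let $k=2n(n+1)$, and define $\Psi:[k]^n\to\G$ by $\Psi(a)_m=\lceil 2ma_m/k\rceil$. In coordinate $m$, every value has at least $k_m=\lfloor k/2m\rfloor$ preimages. We run the tester of Theorem~\ref{thm:cs} on $f\circ\Phi\circ\Psi$, with parameter $\eps/4$. If $f$ is regular, this function is monotone.

Suppose $f$ is $\eps$-far. By Theorem~\ref{thm:vc}, it has $\eps 2^n/2$ disjoint violations. By Lemma~\ref{lem:lift}, $f\circ\Phi$ has $\eps2^nn!/2=\eps|\G|/2$ disjoint violations.

Take one of them, $c\le c'$. For any $(j_1,\dots,j_n)\in\prod_m[k_m]$, replace $c_m$ and $c'_m$ by their $j_m$th smallest preimages. This gives a violation in $[k]^n$, and all violations obtained in this way are disjoint. Their number is at least
\[
\frac\eps2\prod_{m=1}^n 2m\,k_m\ \ge\ \frac\eps2\,k^n\prod_{m=1}^n\Big(1-\frac{2m}k\Big)\ \ge\ \frac\eps4\,k^n .
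\]
So $f\circ\Phi\circ\Psi$ is $\eps/4$-far from monotone. The tester rejects it with probability at least $2/3$, using $O(\eps^{-1}n\log n)$ queries.

\section{Setting up for Boolean Functions}\label{sec:setup}

Assume $n\ge2$ and $\eps\le1$. For a sufficiently large absolute constant $C$, set
\[
A=\lceil\log_2n\rceil,\qquad \delta=\frac{\eps}{20\sqrt{A+1}},\qquad N=\Big\lceil C\,\frac{A+1}{\eps^2}\,\ln^2\frac{A+1}{\eps}\Big\rceil .
\]
Append dummy variables on the right until there are $2^AN$ variables. This keeps a regular function regular. It also keeps an $\eps$-far function $\eps$-far, since fixing the dummy variables of a regular function leaves a regular function. From now on $n=2^AN$. All norms and expectations are with respect to the uniform distribution.

We split the positions into \emph{blocks}. The first $N$ positions form the \emph{head}, and each of them is a block by itself. For $0\le a<A$, \emph{level $a$} is the interval $(2^aN,2^{a+1}N]$. It is cut into $N$ consecutive blocks of length $2^a$.

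We use two random operations on a word $x$.
\begin{itemize}
\item \emph{Smoothing.} Independently for each position outside the head, replace its letter by a fresh uniform bit with probability $1/N$. Call the result $x'$. Then permute each block of $x'$ uniformly at random. The distribution of the final word is denoted by $K(x)$.
\item \emph{Raising.} Independently for each position $i$, set its letter to $1$ with probability $p_i=\delta/\sqrt{\max(i,N)}$.
\end{itemize}
Both stages of smoothing preserve the uniform distribution. The \emph{smoothed function} is
\[
g(x)=\E_{z\sim K(x)}f(z).
\]

\subsection{Raising beats smoothing}

In this subsection $x$ is uniform, $z\sim K(x)$, and $y$ is obtained by raising $x$. Always $x\preceq y$.

\begin{lemma}\label{lem:raise}
The distribution of $y$ is within total variation distance $\eps/20$ of uniform, and $\Pr[z\not\preceq y]\le\eps/20$.
\end{lemma}

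\begin{proof}
The bits of $y$ are independent, with means $(1+p_i)/2$. The head and each level contribute at most $\delta^2$ to $\sum_ip_i^2$, so this sum is at most $(\eps/20)^2$. The $\chi^2$-divergence of $y$ from uniform is $\prod_i(1+p_i^2)-1\le2(\eps/20)^2$. This gives the first statement.

For the second, note that $z$ agrees with $x$ on the head, so only the levels matter. Put $\kappa=\delta\sqrt N/12$, which is at least $1$. Fix a level $a$, and let $u=\kappa2^{a/2}$. We exclude three kinds of events.
\begin{enumerate}
\item \emph{Raising adds fewer than $3u$ ones among the first $2^aN$ positions.} The number added is a sum of independent indicators, with mean at least $\delta\sqrt{2^aN}/2=6u$. By the Chernoff bound, this event has probability at most $e^{-3\kappa/4}$.
\item \emph{$S_t(x')-S_t(x)\ge u$ for some $t\le2^{a+1}N$.} The increments are independent, centered and bounded by $1$, and their total variance is at most $2^a$. By the maximal form of Bernstein's inequality, the probability is at most $\exp\big(-u^2/(2\cdot2^a+2u/3)\big)\le e^{-3\kappa/8}$.
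\item \emph{On some initial segment of a given block of level $a$, one of the sums $\sum(z_i-\frac12)$ and $\sum(\frac12-x'_i)$ is at least $u$.} Each of $z$ and $x'$ is uniform. By the maximal form of Hoeffding's inequality, each sum does this with probability at most $e^{-2\kappa^2}$.
\end{enumerate}
Suppose none of these occurs. The prefix sums of $z$ and $x'$ agree at the ends of blocks. So for every $t$ in level $a$,
\[
S_t(z)\le S_t(x')+2u\le S_t(x)+3u\le S_t(y).
\]
The total failure probability, over all levels and blocks, is at most $4ANe^{-\kappa/3}$. Since $\kappa\ge\frac{\sqrt C}{240}\ln\frac{A+1}\eps$, this is at most $\eps/20$ when $C$ is large.
\end{proof}

Define
\[
\eta=\Pr[f(x)>f(y)]+\Pr[z\preceq y\text{ and }f(z)>f(y)].
\]
Both terms are probabilities of seeing a violation. The next lemma is where the Boolean range is essential.

\begin{lemma}\label{lem:close}
$\|f-g\|_1\le2\eta+\eps/5$.
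\end{lemma}

\begin{proof}
Since $f$ is Boolean, $\|f-g\|_1=\Pr[f(x)\ne f(z)]$. Since $x$ and $z$ are both uniform, this equals $2\Pr[f(x)<f(z)]$. Splitting on the value of $f(y)$,
\[
\Pr[f(x)<f(z)]\le\Pr[f(x)<f(y)]+\Pr[f(z)>f(y)] .
\]
The first term equals $\Pr[f(x)>f(y)]+\E f(y)-\E f(x)$, and $\E f(y)-\E f(x)\le\eps/20$ by Lemma~\ref{lem:raise}. The second term is at most $\Pr[z\preceq y\text{ and }f(z)>f(y)]+\eps/20$, by the same lemma.
\end{proof}

\subsection{Smoothing a promotion}

For a block $I$, let $\tau_I=1$ if $I$ is in the head, and $\tau_I=\sqrt{N/2^a}$ if $I$ is in level $a$.

\begin{claim}\label{clm:tv}
If $x$ and $y$ differ in a single position, which lies in block $I$, then $\TV(K(x),K(y))\le\tau_I$. If $y$ is obtained from $x$ by exchanging two letters of the same block, then $K(x)=K(y)$.
\end{claim}

\begin{proof}
Blocks are smoothed independently, and the law of the output on a block depends only on its number of $1$s. This gives the second statement.

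For the first, we may assume that $I$ is in level $a$. It suffices to compare the numbers of $1$s in $I$ after resampling. Condition on the set of resampled positions. If it contains the position where $x$ and $y$ differ, the two counts have the same law. Otherwise they are, up to a common shift, $\Bin(r,\frac12)$ and $1+\Bin(r,\frac12)$, where $r\sim\Bin(2^a-1,1/N)$ counts the other resampled positions of $I$.

The distance between these two laws is the largest atom of $\Bin(r,\frac12)$, which is at most $(r+1)^{-1/2}$. Finally,
\[
\E\,(r+1)^{-1/2}\le\big(\E\,(r+1)^{-1}\big)^{1/2}\le\sqrt{N/2^a}.\qedhere
\]
\end{proof}

\begin{claim}\label{clm:mono}
If $y$ is a promotion of $x$, then $K(x)$ and $K(y)$ can be coupled so that the first sample is always $\preceq$ the second.
\end{claim}

\begin{proof}
If only one letter changes, use the same randomness for both words. If two letters of one block change, the distributions are equal.

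Otherwise, $x$ reads $01$ and $y$ reads $10$ on positions $i<i'$ in different blocks. Resampling flips these letters independently, with probabilities $s\le s'\le\frac12$. On these two positions, the resampled words have the following laws.
\[
\begin{array}{c|cccc}
 &00&01&10&11\\\hline
x&(1-s)s'&(1-s)(1-s')&ss'&s(1-s')\\
y&s(1-s')&ss'&(1-s)(1-s')&(1-s)s'
\end{array}
\]
We have $s(1-s')\le(1-s)s'$ and $s\le1-s$. Hence the second row dominates the first on the chain $00\prec01\prec10\prec11$.

Couple these two positions monotonically. Resample all other positions identically, and use the same permutations. The positions $i$ and $i'$ lie in different blocks, so the permutations keep them in the same order.
\end{proof}

We now cancel the common part. Strassen's theorem~\cite{Str65} says the following about probability distributions $\alpha,\beta$ on a finite poset. They have a coupling $(u,v)$ with $u\preceq v$ always if and only if $\alpha(U)\le\beta(U)$ for every upward-closed set $U$.

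\begin{lemma}\label{lem:magnify}
Let $y$ be a promotion of $x$, and let $\theta=\TV(K(x),K(y))$. There is a distribution on pairs $u\preceq v$, not depending on $f$, such that
\[
g(x)-g(y)\le\theta\cdot\Pr[f(u)>f(v)] .
\]
\end{lemma}

\begin{proof}
If $\theta=0$, any distribution will do. Otherwise, let $\alpha=(K(x)-K(y))_+/\theta$ and $\beta=(K(y)-K(x))_+/\theta$. These are probability distributions, and $\theta(\alpha-\beta)=K(x)-K(y)$.

By Claim~\ref{clm:mono}, $\alpha(U)\le\beta(U)$ for every upward-closed $U$. Let $(u,v)$ be the coupling given by Strassen's theorem. Then $g(x)-g(y)=\theta\,\E[f(u)-f(v)]$, which is at most $\theta\Pr[f(u)>f(v)]$.
\end{proof}

\section{From Distance to Grid Lines}\label{sec:lines}

For $F:\G\to\R$, let $P_mF$ be the $L_2$ projection of $F$ onto the cone $\mathcal C_m$ of functions that are monotone in coordinate $m$. Put
\[
e_m(F)=\|F-P_mF\|_2^2,\qquad \mathcal E(F)=\sum_{m}e_m(F).
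\]

\begin{lemma}\label{lem:tensor}
The $L_2$ distance from $F$ to the monotone functions on $\G$ is at most $\sqrt{\mathcal E(F)}$.
\end{lemma}

\begin{proof}
The operator $P_m$ performs isotonic regression on each line in direction $m$. It is non-expansive, being a projection onto a convex set. It also preserves pointwise inequalities, by the min-max formula for isotonic regression~\cite{RWD88}. Hence $P_{m'}$ maps $\mathcal C_m$ into itself, and for any $H$,
\[
e_m(P_{m'}H)\le\|P_{m'}H-P_{m'}P_mH\|_2^2\le e_m(H).
\]
Write $r_m=H-P_mH$. The function $e_m$ is convex and differentiable, with gradient $2r_m$ at $H$. So the last display implies $\langle r_m,r_{m'}\rangle\ge0$ for all $m,m'$. Therefore $\|\sum_mr_m\|_2^2\ge\mathcal E(H)$. In other words, the gradient of $\sqrt{\mathcal E}$ has norm at least $1$ wherever $\mathcal E>0$.

Fix $0<\gamma<1$, and let $H$ minimize $\sqrt{\mathcal E(H)}+\gamma\|H-F\|_2$. If $\mathcal E(H)>0$, a short step against the gradient would lower this objective. So $\mathcal E(H)=0$, which means that $H$ is monotone. Comparing $H$ with $F$ in the objective gives $\gamma\|H-F\|_2\le\sqrt{\mathcal E(F)}$. Now let $\gamma\to1$.
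\end{proof}

\begin{claim}\label{clm:thr}
Let $f$ be a Boolean function on a finite poset that is $\eps$-far from monotone. Then $\|f-h\|_1\ge\eps$ for every real-valued monotone $h$.
\end{claim}

\begin{proof}
Truncating $h$ to $[0,1]$ only decreases the distance. For $\lambda$ uniform in $[0,1]$, we then have $\|f-h\|_1=\E_\lambda\Pr[f\ne\mathbf 1_{h>\lambda}]$. Each function $\mathbf 1_{h>\lambda}$ is monotone.
\end{proof}

\begin{lemma}\label{lem:energy}
If $f$ is $\eps$-far from regular and $\eta\le\eps/10$, then $\mathcal E(g\circ\Phi)\ge\eps^2/4$.
\end{lemma}

\begin{proof}
Let $H$ be any monotone function on $\G$, and let $h(x)$ be the average of $H$ over $\Phi^{-1}(x)$. By Lemma~\ref{lem:lift}, $h$ is regular. By Jensen's inequality, Claim~\ref{clm:thr} and Lemma~\ref{lem:close},
\[
\|g\circ\Phi-H\|_2\ \ge\ \|g-h\|_1\ \ge\ \|f-h\|_1-\|f-g\|_1\ \ge\ \eps/2 .
\]
Apply Lemma~\ref{lem:tensor}.
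\end{proof}

\section{The Boolean Tester}\label{sec:tester}

In this section we prove Theorem~\ref{thm:bool}.

Consider an edge $e$ of $\G$, with lower end $e^-$ and upper end $e^+$. Let
\[
\theta_e=\TV\big(K(\Phi(e^-)),K(\Phi(e^+))\big).
\]
If $\theta_e>0$, then $\Phi(e^+)$ is a promotion of $\Phi(e^-)$, by Proposition~\ref{prop:step}. In that case, let $\mu_e$ be the distribution on pairs from Lemma~\ref{lem:magnify}, and let $v_e$ be the probability that a pair drawn from $\mu_e$ is a violation. If $\theta_e=0$, set $v_e=0$.

For $c\in\G$ and $m\in[n]$, let $\pi(c,m)$ be the path in direction $m$ from $c$ to the point whose $m$th coordinate equals $m$. Define
\[
\Theta(c,m)=\sum_{e\in\pi(c,m)}\theta_e,\qquad W=\sum_{m=1}^n\E_c\,\Theta(c,m)^2 .
\]
None of $\theta_e$, $\mu_e$, $\Theta$ and $W$ depends on $f$. One round of the tester runs three tests.

\begin{enumerate}
\item Draw a uniform $x$ and raise it to $y$. Reject if $f(x)>f(y)$.
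\item Draw $z\sim K(x)$. Reject if $z\preceq y$ and $f(z)>f(y)$.
\item Draw a triple $(m,c,e)$ with $e\in\pi(c,m)$, with probability $\Theta(c,m)\theta_e/(W|\G|)$. Draw $(u,v)\sim\mu_e$. Reject if $f(u)>f(v)$.
\end{enumerate}
The probabilities in the third test sum to $1$ by the definition of $W$. (If $W=0$, the test is skipped.) A round makes five non-adaptive queries, and it rejects only when it sees a violation.

\subsection{The success probability}

\begin{lemma}\label{lem:third}
If the third test rejects with probability $\zeta$, then $\mathcal E(g\circ\Phi)\le W\zeta$.
\end{lemma}

\begin{proof}
Let $F=g\circ\Phi$, and let $d_e=(F(e^-)-F(e^+))_+$ be the drop along $e$. By Lemma~\ref{lem:magnify}, $d_e\le\theta_ev_e$.

Fix $m$. Add $\sum_{e\in\pi(c,m)}d_e$ to $F(c)$ when $c_m>m$, and subtract it when $c_m<m$. This cancels every drop in direction $m$, so the result lies in $\mathcal C_m$. Using $v_e\le1$,
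\[
e_m(F)\le\E_c\Big(\sum_{e\in\pi(c,m)}\theta_ev_e\Big)^2\le\E_c\Big[\Theta(c,m)\sum_{e\in\pi(c,m)}\theta_ev_e\Big].
\]
Summed over $m$, the right side is exactly $W\zeta$.
\end{proof}

\subsection{Bounding the total weight}

Although $W$ is a sum over $n$ directions, it is only polylogarithmic in $n$.

\begin{lemma}\label{lem:weight}
$W\le200(A+1)N^4$.
\end{lemma}

\begin{proof}
Fix $c$ and $m$. Suppose the $m$th insertion puts its letter at position $p$, so that this letter ends up at position $q=q_p$.

By Proposition~\ref{prop:step}, the edges of $\pi(c,m)$ exchange the letters at $(q_p,q_{p+1}),\dots,(q_{m-1},q_m)$. Possibly one more edge flips the letter at $q_m$. By Claim~\ref{clm:tv} and the triangle inequality:
\begin{itemize}
\item an exchange inside a block has $\theta_e=0$;
\item an exchange between blocks $I$ and $I'$ has $\theta_e\le\tau_I+\tau_{I'}$;
\item a flip in block $I$ has $\theta_e\le\tau_I$.
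\end{itemize}
The sequence $q_p,\dots,q_m$ is increasing, so it enters and leaves each block at most once. Hence
\[
\Theta(c,m)\le3\sum_{I:\ I\cap[q,n]\ne\emptyset}\tau_I .
\]
If $q$ is in level $a$, this is at most $3\sum_{b\ge a}N\sqrt{N/2^b}\le11N^{3/2}2^{-a/2}$. If $q$ is in the head, it is at most $3N+11N^{3/2}\le14N^{3/2}$.

For a uniform $c$, the letters are inserted in a uniformly random order. So $q$ is uniform in $[n]$, whatever $m$ is. The sum over the $n$ directions thus becomes a sum over the $n$ positions:
\[
W\le N\cdot196N^3+\sum_{a=0}^{A-1}2^aN\cdot121N^32^{-a}\le200(A+1)N^4.\qedhere
\]
\end{proof}

We can now finish the proof of Theorem~\ref{thm:bool}. Suppose $f$ is $\eps$-far. If $\eta>\eps/10$, one of the first two tests rejects with probability at least $\eps/20$. Otherwise, by Lemmas~\ref{lem:energy}, \ref{lem:third} and~\ref{lem:weight}, the third test rejects with probability at least $\eps^2/(800(A+1)N^4)$. So $O(AN^4/\eps^2)$ independent rounds suffice. Substituting the values of $A$ and $N$ gives the stated bound.

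\section{The Lower Bounds}\label{sec:lower}

Both lower bounds simulate a query to $f$ by one query to a function $\varphi$ on a hypercube $\{0,1\}^d$. We use the following results, which hold for adaptive, two-sided testers.

\begin{theorem}[\cite{CCCPS25}]\label{thm:cccps}
For every $c>0$ there is an $\eps_0>0$ such that testing monotonicity of $\varphi:\{0,1\}^d\to\{0,1\}$ at distance $\eps_0$ requires $\Omega(d^{1/2-c})$ queries.
\end{theorem}

\begin{theorem}[\cite{BBM12}]\label{thm:bbm}
There is an $\eps_0>0$ such that testing monotonicity of $\varphi:\{0,1\}^d\to\R$ at distance $\eps_0$ requires $\Omega(d)$ queries.
\end{theorem}

\subsection{One bit for each scale}

We prove Theorem~\ref{thm:bool-lb}. Take $\eps_0$ from Theorem~\ref{thm:cccps}, applied with $c/2$. Let $L$ be the least odd integer above $(6d/\eps_0)^2$, and take $d$ as large as possible subject to $2L^d\le n$. Then $d=\Theta(\log n/\log\log n)$.

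Let $t_0=0$ and $t_j=L+\dots+L^j\le2L^j$. For $j\in[d]$, let $b_j(x)=1$ if $S_{t_j}(x)>t_j/2$, and $b_j(x)=0$ otherwise. Define $f=\varphi\circ b$. The map $b$ is order-preserving, so $f$ is regular whenever $\varphi$ is monotone.

Suppose $\varphi$ is $\eps_0$-far from monotone. Let $w_j(x)$ be the majority of the $L^j$ letters in $(t_{j-1},t_j]$, so $w(x)$ is uniform in $\{0,1\}^d$. Let $Y_j$ be the sum of $2x_i-1$ over this interval, and let $Y_{<j}=Y_1+\dots+Y_{j-1}$.

If $b_j\ne w_j$, then $|Y_j|\le|Y_{<j}|$. Every atom of $Y_j$ has mass at most $L^{-j/2}$, and $\E|Y_{<j}|\le\sqrt{2L^{j-1}}$. Therefore
\[
\Pr[b_j\ne w_j]\le\big(\sqrt{2L^{j-1}}+1\big)L^{-j/2}\le3/\sqrt L ,
\]
and so $\Pr[b\ne w]\le\eps_0/2$.

Let $h$ be any regular Boolean function. In particular, $h$ is monotone in the usual sense. A uniform block conditioned on majority $0$ can be coupled coordinate-wise below a uniform block conditioned on majority $1$. Hence $\bar h(a)=\E[h(x)\mid w(x)=a]$ is monotone on $\{0,1\}^d$. By Claim~\ref{clm:thr},
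\[
\Pr[\varphi(w(x))\ne h(x)]=\|\varphi-\bar h\|_1\ge\eps_0 .
\]
So $f$ is $\eps_0/2$-far from regular. A regularity tester at distance $\eps_0/2$ must then make $\Omega(d^{1/2-c/2})$ queries, which is $\Omega((\log n)^{1/2-c})$.

\subsection{One bit for each pair}

We prove the lower bound of Theorem~\ref{thm:real}. Let $k=\lfloor n/2\rfloor$ and $d=\lfloor k/2\rfloor$. Composing with an increasing map, we may assume that $\varphi$ takes values in $(0,1)$.

For $i\le k$, call the pair $(x_{2i-1},x_{2i})$ \emph{mixed} if its letters differ. If $x$ has at least $d$ mixed pairs, let $b(x)$ list the first letters of the first $d$ of them. Otherwise let $b(x)=0^d$. Define
\[
f(x)=\sum_{i=1}^kS_{2i}(x)+\varphi(b(x)).
\]

Suppose $\varphi$ is monotone and $x\preceq y$. If $S_{2i}(x)<S_{2i}(y)$ for some $i$, then $f(x)<f(y)$. Otherwise $x$ and $y$ have the same mixed pairs, and $x_{2i-1}\le y_{2i-1}$ for all $i\le k$. Then $b(x)\le b(y)$, and again $f(x)\le f(y)$. So $f$ is regular.

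Now suppose $\varphi$ is $\eps_0$-far from monotone. At least half of all words have $d$ or more mixed pairs. Group these words by everything except the orientations of their first $d$ mixed pairs. Each group is a copy of $\{0,1\}^d$ with its usual order, and on it $f$ equals $\varphi$ plus a constant. So $f$ is $\eps_0/2$-far from regular, and Theorem~\ref{thm:bbm} gives the $\Omega(n)$ bound.

\end{document}
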